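\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Oscillation in supercritical biharmonic equations:\\
a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferrero, Grunau and Karageorgis showed that the positive radial entire solutions
of $\Delta^2u=|u|^{p-1}u$ in $\R^n$, where $n>4$ and $(n+4)/(n-4)<p<p_c$, oscillate
infinitely often around the explicit singular solution. We give a short and
self-contained proof. The sign of one second derivative at a maximum and of another
at a minimum reduces the claim to the fact that a positive function on a half-line
cannot satisfy $H''\le-\eps H$. No eigenvalues, invariant manifolds or asymptotic
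expansions are needed. The convergence to the singular solution, which was quoted in
the original proof, is also proved here.
\end{abstract}

\section{Introduction and main result}

This note concerns radial entire solutions, that is, radial solutions of class
$C^4(\R^n)$, of
\begin{equation}\label{pde}
\Delta^2u=|u|^{p-1}u\qquad\mbox{in }\R^n,
\end{equation}
with $n\ge5$ and $p>\frac{n+4}{n-4}$. Away from the origin, the equation is also
solved by
$$
u_s(r)=K_0^{1/(p-1)}r^{-m},\qquad m=\frac4{p-1},\qquad K_0=m(m+2)(n-2-m)(n-4-m).
$$
Positive radial entire solutions exist and satisfy $u(r)/u_s(r)\to1$ as $r\to\infty$;
see Dalmasso \cite{Dalmasso} and Gazzola and Grunau \cite{GG}. How this limit is
approached depends on an exponent $p_c$ found in \cite{GG}. For $n\ge13$ it is the only
$p>\frac{n+4}{n-4}$ for which
\begin{equation}\label{pc}
pK_0=\frac{n^2(n-4)^2}{16},
\end{equation}
and for $5\le n\le12$ one sets $p_c=\infty$. When $p\ge p_c$, Karageorgis \cite{K}
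showed that $u$ stays below $u_s$. The range $p<p_c$ was settled by Ferrero, Grunau and
Karageorgis \cite[Theorem 1]{FGK}, and it is also treated by Guo and Wei \cite{GW}.
We prove this result in the following form.

\begin{theorem}\label{main}
Let $n\ge5$ and $\frac{n+4}{n-4}<p<p_c$, and let $u\not\equiv0$ be a radial entire
solution of \eqref{pde}. Then $u(r)/u_s(r)$ tends to a limit $\sigma\in\{1,-1\}$ as
$r\to\infty$, and $\sigma u-u_s$ takes both positive and negative values on every
interval $(R,\infty)$. In particular, every positive radial entire solution oscillates
infinitely many times around $u_s$.
\end{theorem}

The sign $\sigma$ accounts for the symmetry $u\mapsto-u$, which is left tacit in
\cite{FGK}. Thus a radial entire solution oscillates around $u_s$ unless $u\le0$ for all
large $r$, in which case it clearly cannot. (By the shooting analysis in \cite{GG},
$u(0)>0$ already forces $u>0$; we shall not need this.) The results of \cite{FGK} on the
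Dirichlet problem are independent of Theorem~\ref{main} and are not discussed here.

The proof in \cite{FGK} takes from \cite{GG} the convergence theorem, the four
eigenvalues of the linearization at $u_s$, and the alternative that an orbit in the
stable manifold either spirals or is tangent to the fast stable direction. It then
determines the signs of the components of that eigenvector and excludes tangency by
integrating a first order system backwards, separately for the two sides of $u_s$.
We replace the spectral analysis, the stable manifold and the backward integrations by
Proposition~\ref{linear}, an elementary statement on a linear equation which treats
both sides at once. Its only nonlinear input is the limit of $u/u_s$, without any rate.
A reader who accepts this limit from \cite{GG}, as is done in \cite{FGK}, needs only the
notation of Section~\ref{auto} and the arguments of Section~\ref{osc}. We nevertheless
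include a short proof of the limit, so that nothing beyond basic facts on ordinary
differential equations is assumed.

Several ingredients have earlier sources. The limit, and the use of an energy function
to obtain it, are due to \cite{GG}; Section~\ref{auto} is a shortened version of that
approach, combined with the test function method of Mitidieri and Pohozaev \cite{MP}.
Factorizations of the transformed operator are used for $p\ge p_c$ in \cite{K}. Chen,
Dupaigne and Ghergu \cite{CDG} use the maximum principle to pass sign information
between the two components of a Lane--Emden system, in their study of stable radial
solutions. The sign patterns of nonoscillatory solutions of linear fourth order
equations go back to Leighton and Nehari \cite{LN}, and our last step is the simplest
case of Sturm's comparison theorem.

For the second order counterpart of Theorem~\ref{main} we refer to \cite{JL,W}.

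\section{Entire solutions: The autonomous equation}\label{auto}

We write
$$
a=\frac{n-4}2,\qquad b=\frac n2,\qquad \delta=a-m,\qquad
\alpha=a^2-\delta^2,\qquad\beta=b^2-\delta^2 .
$$
The condition $p>\frac{n+4}{n-4}$ means that $0<\delta<a$. Hence $\alpha,\beta>0$, and
one has $K_0=\alpha\beta$. With $\partial=d/dt$ and $D=\partial+\delta$, define the
commuting operators
$$
A=a^2-D^2=\alpha-2\delta\partial-\partial^2,\qquad
B=b^2-D^2=\beta-2\delta\partial-\partial^2,\qquad L=AB .
$$
Given a radial entire solution $u$, let
$$
v(t)=\frac{u(e^t)}{u_s(e^t)}\qquad(t\in\R).
$$
In the variable $t=\log r$ the radial Laplacian is $e^{-2t}\partial(\partial+n-2)$, so that
$$
\Delta^2(e^{-mt}v)=e^{-(m+4)t}(D-b)(D+a)(D-a)(D+b)v=e^{-(m+4)t}Lv .
$$
Since $m+4=mp$, equation \eqref{pde} becomes
\begin{equation}\label{ode}
Lv=K_0|v|^{p-1}v\qquad\mbox{on }\R .
\end{equation}
The singular solution corresponds to the constant $1$. Regularity of $u$ at the origin gives
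\begin{equation}\label{left}
v,\ v',\ v'',\ v'''=O(e^{mt})\qquad\mbox{as }t\to-\infty .
\end{equation}
The aim of this section is to describe the other end, for any $p>\frac{n+4}{n-4}$.

\begin{proposition}\label{limit}
If $u\not\equiv0$, then $v(t)\to\sigma\in\{1,-1\}$ and $v'(t),v''(t)\to0$ as $t\to\infty$.
\end{proposition}

Multiplying out gives $L=\partial^4+c_3\partial^3+c_2\partial^2-c_1\partial+K_0$, where
$c_3=4\delta>0$ and $c_1=2\delta(\alpha+\beta)>0$; the value of $c_2$ plays no role.
By \eqref{ode}, the energy
$$
E=v'v'''-\frac12(v'')^2+c_3v'v''+\frac{c_2}2(v')^2
+K_0\left(\frac{v^2}2-\frac{|v|^{p+1}}{p+1}\right)
$$
has derivative $c_1(v')^2+c_3(v'')^2$. In view of \eqref{left},
\begin{equation}\label{energy}
E(t)=\int_{-\infty}^t\left(c_1(v')^2+c_3(v'')^2\right)d\tau\ge0 .
\end{equation}

\begin{lemma}\label{bounded}
The function $v$ is bounded.
\end{lemma}

\begin{proof}
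Wherever $v'=0$, the inequality $E\ge0$ gives $|v|^{p-1}\le(p+1)/2$. So $|v|$ cannot have
arbitrarily high local maxima, and if $v$ is unbounded, then $|v(t)|\to\infty$ as
$t\to\infty$. Suppose this is the case, and consider
$$
\varphi(t)=\left(1-(t-T)^2\right)_+^{m+4}\in C^4_c(\R).
$$
As $m+4=mp$, the formal adjoint of $L$ satisfies $|L^*\varphi|\le C\varphi^{1/p}$. For
large $T$, the function $v$ has one sign on $[T-1,T+1]$, so \eqref{ode} and H\"older's
inequality give
$$
K_0\int|v|^p\varphi\,dt=\left|\int v\,L^*\varphi\,dt\right|
\le C\int|v|\varphi^{1/p}\,dt\le C'\left(\int|v|^p\varphi\,dt\right)^{1/p},
$$
with constants independent of $T$. Hence $\int|v|^p\varphi\,dt$ stays bounded as
$T\to\infty$, which contradicts $|v|\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{limit}]
For $I=[T,T+1]$ and $f\in C^4(I)$ we have, with $C$ independent of $T$,
\begin{equation}\label{local}
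\|f\|_{C^3(I)}\le C\left(\|f\|_{L^2(I)}+\|Lf\|_{L^2(I)}\right).
\end{equation}
Indeed, by variation of constants the solution of $Lg=Lf$ with zero Cauchy data at $T$
obeys $\|g\|_{C^3(I)}\le C\|Lf\|_{L^2(I)}$, while $f-g$ lies in the four-dimensional
kernel of $L$, on which all norms are equivalent.

By Lemma~\ref{bounded} and \eqref{local} with $f=v$, the derivatives $v',v'',v'''$ are
bounded. Then so is $E$, and \eqref{energy} shows that $v'\in L^2(\R)$. Next we apply
\eqref{local} to $f=v'$, which solves $Lf=pK_0|v|^{p-1}f$. It follows that
$v',v'',v''',v''''\to0$ as $t\to\infty$. Now \eqref{ode} gives $|v|^{p-1}v-v\to0$, and by
continuity $v$ converges to $0$, $1$ or $-1$. If the limit were $0$, then $E(t)\to0$, and
\eqref{energy} would force $v'\equiv0$, hence $v\equiv0$.
\end{proof}

\section{Oscillation around the singular solution}\label{osc}

The heart of the proof is the following linear statement. Note that $a^2b^2$ is the
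right-hand side of \eqref{pc}.

\begin{proposition}\label{linear}
Let $V\ge0$ be continuous on $\R$ with $\liminf_{t\to\infty}V(t)>a^2b^2$, and let
$z\not\equiv0$ solve $Lz=Vz$ on $\R$. Assume that $z$ has a finite limit at $-\infty$, that
$z\to0$ at $+\infty$, and that $z',z''\to0$ at both ends. Then $z$ takes both positive and
negative values on every half-line $(T,\infty)$.
\end{proposition}

\begin{proof}
Suppose not. Replacing $z$ by $-z$ if necessary, we have $z\ge0$ on a maximal interval
$(t_0,\infty)$, where either $t_0=-\infty$ or $z(t_0)=0$. By uniqueness for the Cauchy
problem, $z$ does not vanish identically on any interval. Put
$$
y=Az=\alpha z-2\delta z'-z'' .
$$
Then $y\to0$ at $+\infty$, and $By=Vz\ge0$ on $(t_0,\infty)$.

\medskip\noindent
{\it First step: $y\ge0$ near $+\infty$.}
Let $M>0$ be the supremum of $z$ on $(t_0,\infty)$. If it is attained, then $y\ge\alpha M$
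at the maximum point. If it is not, then $t_0=-\infty$ and $z\to M$ at $-\infty$, so that
$y\to\alpha M$ there. Either way, $y(t_1)>0$ for some $t_1>t_0$. If $y$ took a negative
value on $(t_1,\infty)$, it would have a negative minimum in this interval, at which
$By=\beta y-y''<0$. This is impossible, so $y\ge0$ on $[t_1,\infty)$.

\medskip\noindent
{\it Second step: concavity.}
Choose $\eps>0$ and $t_2\ge t_1$ such that $z(t_2)>0$ and $V\ge(a^2+\eps)(b^2+\eps)$ on
$[t_2,\infty)$. The function
$$
H=e^{\delta t}\left(y+(b^2+\eps)z\right)
$$
is nonnegative on $[t_2,\infty)$, and $H(t_2)>0$. From $D^2z=a^2z-y$ and $D^2y=b^2y-Vz$
we obtain
$$
H''+\eps H=e^{\delta t}\left((a^2+\eps)(b^2+\eps)-V\right)z\le0\qquad\mbox{on }[t_2,\infty).
$$
Thus $H$ is concave and nonnegative on a half-line, hence nondecreasing. But then
$H''\le-\eps H(t_2)<0$ on $[t_2,\infty)$, so $H\to-\infty$, a contradiction.
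\end{proof}

For constant $V>a^2b^2$, the equation $Lz=Vz$ has a positive solution $e^{\nu t}$ with
$\nu<-b-\delta$, and for this solution $Az<0$. It is the fast mode which had to be
excluded in \cite{FGK}. The first step above rules out such behaviour without
identifying it.

It remains to express the hypothesis $p<p_c$ as an inequality.

\begin{lemma}\label{exponent}
If $\frac{n+4}{n-4}<p<p_c$, then $pK_0>a^2b^2$.
\end{lemma}

\begin{proof}
We have $pK_0=G(m)$ with $0<m<a$, where
$$
G(\mu)=(\mu+4)(\mu+2)(n-2-\mu)(n-4-\mu).
$$
The function $\log G$ is concave on $[0,a]$, and $G(a)=a(a+4)b^2>a^2b^2$. So it suffices
to find $\mu\in[0,m)$ with $G(\mu)\ge a^2b^2$. For $n\ge13$ take $\mu=4/(p_c-1)$ and use
\eqref{pc}. For $n\le12$ take $\mu=0$, since then
$$
\frac{a^2b^2}{G(0)}=\frac{n^2}{128}\cdot\frac{n-4}{n-2}\le\frac{144}{128}\cdot\frac8{10}<1.
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
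Proposition~\ref{limit} provides the limit $\sigma$. Replacing $u$ by $\sigma u$, we may
assume that $v\to1$. Since the constant $1$ also solves \eqref{ode}, the difference
$z=v-1$ satisfies
$$
Lz=Vz,\qquad V=pK_0\int_0^1|1+\theta z|^{p-1}\,d\theta\ge0 .
$$
By \eqref{left} and Proposition~\ref{limit}, $z\to-1$ at $-\infty$, $z\to0$ at $+\infty$,
and $z',z''\to0$ at both ends. In particular $V(t)\to pK_0$ as $t\to\infty$, and
$pK_0>a^2b^2$ by Lemma~\ref{exponent}. Proposition~\ref{linear} now shows that
$u(r)-u_s(r)=u_s(r)\,z(\log r)$ takes both signs on every interval $(R,\infty)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CDG}
W. Chen, L. Dupaigne, M. Ghergu,
A new critical curve for the Lane--Emden system,
\emph{Discrete Contin. Dyn. Syst.} {\bf 34} (2014), 2469--2479; arXiv:1302.4685.

\bibitem{Dalmasso}
R. Dalmasso,
Positive entire solutions of superlinear biharmonic equations,
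\emph{Funkcial. Ekvac.} {\bf 34} (1991), 403--422.

\bibitem{FGK}
A. Ferrero, H.-Ch. Grunau, P. Karageorgis,
Supercritical biharmonic equations with power-type nonlinearity,
\emph{Ann. Mat. Pura Appl.} {\bf 188} (2009), 171--185; arXiv:0711.2202.

\bibitem{GG}
F. Gazzola, H.-Ch. Grunau,
Radial entire solutions for supercritical biharmonic equations,
\emph{Math. Ann.} {\bf 334} (2006), 905--936.

\bibitem{GW}
Z. Guo, J. Wei,
Qualitative properties of entire radial solutions for a biharmonic equation with
supercritical nonlinearity,
\emph{Proc. Amer. Math. Soc.} {\bf 138} (2010), 3957--3964.

\bibitem{JL}
D. D. Joseph, T. S. Lundgren,
Quasilinear Dirichlet problems driven by positive sources,
\emph{Arch. Rational Mech. Anal.} {\bf 49} (1973), 241--269.

\bibitem{K}
P. Karageorgis,
Stability and intersection properties of solutions to the nonlinear biharmonic equation,
\emph{Nonlinearity} {\bf 22} (2009), 1653--1661; arXiv:0707.3450.

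\bibitem{LN}
W. Leighton, Z. Nehari,
On the oscillation of solutions of self-adjoint linear differential equations of the
fourth order,
\emph{Trans. Amer. Math. Soc.} {\bf 89} (1958), 325--377.

\bibitem{MP}
E. Mitidieri, S. I. Pohozaev,
A priori estimates and blow-up of solutions to nonlinear partial differential equations
and inequalities,
\emph{Proc. Steklov Inst. Math.} {\bf 234} (2001), 1--362.

\bibitem{W}
X. Wang,
On the Cauchy problem for reaction-diffusion equations,
\emph{Trans. Amer. Math. Soc.} {\bf 337} (1993), 549--590.

\end{thebibliography}

\end{document}
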